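\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fe}{\mathfrak{e}}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\begin{document}

\title{On the convergence of Euler-$\alpha$ vortex sheets\\ to the solutions of the Birkhoff--Rott equation}
\author{Claude}
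\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} Euler-$\alpha$; vortex sheet; Birkhoff--Rott equation; Kelvin--Helmholtz instability; Carleman estimate.

\noindent\textbf{Mathematics Subject Classification:} 76B03, 76B47, 35Q35, 76E17.

\begin{abstract}
We study the limit $\alpha\to0$ for vortex sheets of the two-dimensional Euler-$\alpha$ equations. First we prove short-time convergence to the Birkhoff--Rott solution for analytic data. Next we show that every smooth Birkhoff--Rott solution, with vorticity of arbitrary sign, is a limit of Euler-$\alpha$ sheets on any compact interval on which it exists, provided the initial curve is moved by $O(\alpha)$. The rates, $\alpha$ for the curve and $\alpha^{1/2}$ for the velocity in $L^2$, are optimal. Finally we show that the correction of the data cannot be omitted. For nearly flat global solutions that are analytic in a strip of half-width $\rho$, smooth convergence from the uncorrected data holds until a time close to $2\rho$, and generically fails just afterwards.
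\end{abstract}

\section{Introduction}

A second-grade fluid with viscosity $\nu$ and elastic length $\alpha$ moves according to the system (see \cite{DF})
\begin{equation}
\partial_tv-\nu\Delta u+(u\cdot\nabla)v+v_j\nabla u_j+\nabla p=0,\qquad v=(1-\alpha^2\Delta)u,\qquad\nabla\cdot u=0.
\end{equation}
The case $\nu=0$ is the Euler-$\alpha$ model of Holm, Marsden and Ratiu \cite{HMR}, and $\nu=\alpha=0$ gives the Euler equations. In the plane, with $\nu=0$, the vorticity $q=\curl v$ satisfies
\begin{equation}\label{eq:vort}
\partial_tq+u\cdot\nabla q=0,\qquad u=K^\alpha*q,\qquad v=K*q .
\end{equation}
Here $K(x)=x^\perp/(2\pi|x|^2)$ with $x^\perp=(-x_2,x_1)$, and
\[
K^\alpha(x)=\nabla^\perp\Psi^\alpha(x)=\kappa\Big(\frac{|x|}\alpha\Big)K(x),\qquad
\Psi^\alpha(x)=\frac1{2\pi}\Big[\log|x|+K_0\Big(\frac{|x|}\alpha\Big)\Big],\qquad\kappa(y)=1-yK_1(y),
\]
where $K_0,K_1$ are the modified Bessel functions. We put $K^0=K$ and $G^\alpha=\Delta\Psi^\alpha=K_0(|x|/\alpha)/(2\pi\alpha^2)$.

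Linshiz and Titi \cite{LT} established the limit $\alpha\to0$ for two classes of flows. For $H^m$ data with $m>d/2+1$, in dimension $d=2,3$, they proved convergence on every compact subinterval of the lifespan of the Euler solution, with error $O(\alpha^2)$ in $H^{m-2}$. For vortex patches with smooth boundary they obtained the rate $\alpha^{3/2}$ in $L^2$. Both proofs use the Lipschitz bound on the Euler velocity. That bound is lost for a vortex sheet,
\begin{equation}\label{eq:sheet}
q(t)=\int_\T\gamma(s)\,\delta_{z(s,t)}\,ds,\qquad\T=\R/2\pi\mathbb Z .
\end{equation}
Sheets are nevertheless a natural use of the model, since it removes the singularity of the velocity and keeps the vorticity on a curve. The curve obeys the Birkhoff--Rott-$\alpha$ (BR-$\alpha$) equation
\begin{equation}\label{eq:BR}
z_t=V_\alpha(z),\qquad V_\alpha(z)(s)=\int_\T K^\alpha\big(z(s)-z(s')\big)\gamma(s')\,ds'.
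\end{equation}
For $\alpha=0$ the integral is a principal value, and \eqref{eq:BR} is the Birkhoff--Rott (BR) equation.

Because of the Kelvin--Helmholtz instability, the BR equation is ill-posed in Sobolev spaces \cite{CO89}. Analytic data give local solutions \cite{SSBF}, which are long-lived near the flat sheet \cite{CO86}. Duchon and Robert \cite{DR} constructed global solutions from data with no unstable component. Sufficiently regular solutions with nonvanishing strength are analytic in the interior of their time interval \cite{Le,Wu}.

For $\alpha>0$, Oliver and Shkoller \cite{OS} proved global well-posedness of \eqref{eq:vort} for measures. Bardos, Linshiz and Titi \cite{BLT} proved global regularity for \eqref{eq:BR}, and its equivalence with \eqref{eq:vort}. For vorticity of one sign they also showed that a subsequence converges to a weak Euler solution of Delort's type \cite{De}; see \cite{Go} for other filters. That argument does not identify the limit. Short-time convergence to the BR solution was announced in \cite{BLT}, but we have not found a published proof. Numerical studies appear in \cite{HNP,CGSS}. For other regularizations, convergence to BR has been proved for analytic data and short times: see \cite{CL} for vortex blobs, and \cite{BP,CLS,EFM2,EFM3} for thin Euler layers.

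The question we address is whether the theorem of \cite{LT}, convergence for as long as the limit solution exists, holds for vortex sheets. The answer is yes if the data are suitably corrected, and no otherwise.

The paper is organized as follows. In Section~\ref{sec:an} we prove short-time convergence for analytic data, and identify the optimal rates. Section~\ref{sec:smooth} contains the main result, Theorem~\ref{thm:main}. Every smooth BR solution on $[0,T]$ lies within $O(\alpha)$ of an exact BR-$\alpha$ solution on all of $[0,T]$. No smallness, analyticity or sign condition is needed, although perturbations of the BR-$\alpha$ flow can grow like $e^{ct/\alpha}$. In Section~\ref{sec:flat} we keep the initial data fixed and consider Duchon--Robert solutions. We show that the time of smooth convergence is set by the analyticity radius of the data and not by the lifespan, which is infinite (Theorem~\ref{thm:flat}). The basic estimates on $V_\alpha$ are proved in the Appendix.

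The key step is a normal form for the linearization of \eqref{eq:BR} that is uniform in $\alpha$ at all frequencies, including those above $1/\alpha$, where ellipticity is lost. The tools applied to it are classical. Solvability by duality follows Nirenberg and Treves \cite{NT}, and logarithmic convexity is due to Agmon and Nirenberg \cite{AN}. High-order approximate solutions are used much as in \cite{Gr}.

We point out three limitations. The corrected data are not explicit, and they depend on $T$ and on the Sobolev index. The failure of convergence is proved in a high Sobolev norm, and we do not decide whether it is visible in a weak topology. We say nothing about the motion after a singularity of the BR solution.

Constants $C$ and $c$ never depend on $\alpha$. We write $\|\cdot\|_m$ for the norm of $H^m(\T)$, and $\|\cdot\|$ for that of $L^2(\T)$.

\section{Analytic solutions}\label{sec:an}

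The density $\gamma\in C^\infty(\T)$ is fixed and may change sign. We treat closed sheets, for which $z$ is periodic, together with periodic sheets, for which $z-(s,0)$ is periodic. In the second case the fluid occupies the cylinder $\T\times\R$, and norms of $z$ mean norms of $z-(s,0)$. The kernels are then periodized, which amounts to integrating over $s'\in\R$ in \eqref{eq:BR} with a symmetric limit at infinity. A curve is \emph{admissible} if it is a $C^1$ embedding of $\T$ in the plane or the cylinder.

For complex vectors we put $|x|=(x\cdot x)^{1/2}$ inside the kernels. The following result is proved in the Appendix.

\begin{proposition}\label{prop:V}
Let $\cZ$ be a family of admissible curves that is compact in $C^1$. There is $\delta_*>0$ such that the following holds on the set $U$ of $\mathbb C^2$-valued curves at $C^1$ distance less than $\delta_*$ from $\cZ$. Let $m\ge3$ and $0\le\alpha\le1$; the density $\gamma$ may be complex.
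\begin{itemize}
\item[(a)] $V_\alpha:U\cap H^{m+1}\to H^m$ is holomorphic, and bounded on bounded sets uniformly in $\alpha$.
\item[(b)] If $\alpha>0$, then $V_\alpha:U\cap H^m\to H^m$ is holomorphic, and $\|V_\alpha(z)\|_m\le C\alpha^{-3/2}(1+\|z\|_m)$.
\item[(c)] On bounded subsets of $U\cap H^{m+3}$ we have $\|V_\alpha(z)-V_0(z)-\alpha V^{(1)}(z)\|_m\le C\alpha^2$, where
\[
V^{(1)}(z)=\frac\gamma4\,\partial_s\Big(\frac{z_s^\perp}{|z_s|^3}\Big)+\frac{\gamma_s}2\,\frac{z_s^\perp}{|z_s|^3}.
\]
\end{itemize}
\end{proposition}

Let $U'$ be the $\delta_*/2$-neighborhood of $\cZ$. By Cauchy's estimates, the first and second derivatives of $V_\alpha$ obey the bounds in (a) and (b) on bounded subsets of $U'$. By (b), for $\alpha>0$ equation \eqref{eq:BR} is an ordinary differential equation in $H^m$. Its solutions can be continued, with no loss of regularity, while they stay in $U'$.

For a BR solution $z$ and a BR-$\alpha$ solution $z^\alpha$ we denote the vorticities \eqref{eq:sheet} by $q$ and $q^\alpha$. The velocities are $v=K*q$, $v^\alpha=K*q^\alpha$ and $u^\alpha=K^\alpha*q^\alpha$.

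\begin{theorem}\label{thm:an}
Let $\gamma$ and the admissible curve $z^{in}$ be real analytic. There is $T_0>0$ such that, for every $\alpha\in[0,1]$, equation \eqref{eq:BR} has an analytic solution $z^\alpha$ on $[0,T_0]$ with $z^\alpha(0)=z^{in}$. With $z=z^0$, for every $m$ and $t\le T_0$,
\[
\|z^\alpha(t)-z(t)\|_m\le C_m\alpha t,\qquad\|v^\alpha(t)-v(t)\|_{L^2}+\|u^\alpha(t)-v(t)\|_{L^2}\le C\alpha^{1/2}.
\]
\end{theorem}

The next two lemmas pass from curves to velocities and show that the rates cannot be improved. They also apply in the later sections. The first uses a dyadic argument similar to the Besov estimate for patches in \cite{LT}.

\begin{lemma}\label{lem:vel}
Let $z$ be smooth and admissible, and let $\|z^\alpha-z\|_{C^1}\le C\alpha$. For small $\alpha$,
\[
\|v^\alpha-v\|_{L^2}+\|u^\alpha-v\|_{L^2}\le C\alpha^{1/2}.
\]
If $\gamma\not\equiv0$, then also $\|u^\alpha-v\|_{L^2}\ge c\alpha^{1/2}$.
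\end{lemma}

\begin{proof}
Let $\mu$ be the image of $f\,ds$ under one of the curves $z_\theta=z+\theta(z^\alpha-z)$, $0\le\theta\le1$. Its mollification at scale $1/R$, $R\ge1$, is bounded by $CR\|f\|_{L^\infty}$ and is supported in a set of area $C/R$. Hence
\[
\int_{|\xi|\le2R}|\hat\mu|^2\le CR\|f\|^2_{L^\infty}.
\]
We apply this to $q$, to $q^\alpha$, and to the measures in the identity
\[
q^\alpha-q=-\diver\int_0^1(z_\theta)_*\big(\gamma\,(z^\alpha-z)\,ds\big)\,d\theta .
\]
It follows that the shell $R\le|\xi|\le2R$ contributes at most $C\min(R^{-1},\alpha^2R)$ to $\|v^\alpha-v\|^2_{L^2}$, and at most $C\min(R^{-1},\alpha^4R^3)$ to $\|u^\alpha-v^\alpha\|^2_{L^2}$. The ball $|\xi|\le1$ contributes $O(\alpha^2)$. Summing over dyadic $R$ gives the upper bound. In the same way $\|\nabla u^\alpha\|_{L^2}\le C\alpha^{-1/2}$.

If $\gamma\not\equiv0$, then $v$ jumps across some arc. A translation of small length $\varepsilon$, transversal to that arc, changes $v$ by at least $c\varepsilon^{1/2}$ in $L^2$. It changes $u^\alpha$ by at most $C\varepsilon\alpha^{-1/2}$. The lower bound follows on taking $\varepsilon$ to be a small multiple of $\alpha$.
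\end{proof}

\begin{lemma}\label{lem:opt}
Let $z$ be a smooth BR solution on $[0,T]$ with $\gamma\not\equiv0$. Suppose that $z(0)$ is not a straight line of constant strength $\gamma/|z_s|$. Then no sequence of BR-$\alpha$ solutions with $\alpha\to0$ satisfies $\sup_t\|z^\alpha-z\|_4=o(\alpha)$.
\end{lemma}

\begin{proof}
Otherwise we subtract the two equations, integrate in time, and divide by $\alpha$. Proposition~\ref{prop:V}(a),(c) gives $\int_0^tV^{(1)}(z)\,dt'=0$ for all $t$. Since $4\gamma V^{(1)}=\partial_s(\gamma^2z_s^\perp/|z_s|^3)$, the vector $\gamma^2z_s^\perp/|z_s|^3$ is constant at $t=0$. This is the excluded case.
\end{proof}

We now prove Theorem~\ref{thm:an}.

\begin{proof}
Let $X_\rho$ consist of the periodic functions holomorphic in $|\operatorname{Im}s|<\rho$, with norm $\sup_{|y|<\rho}\|f(\cdot+iy)\|_4$. Take $\cZ=\{z^{in}\}$. If $\rho\le\rho_0$, with $\rho_0$ small, and $f$ lies in a small ball of $X_\rho$, then the curves $(z^{in}+f)(\cdot+iy)$ lie in $U'$. Writing $s'=s-r$ with $r$ real shows that $V_\alpha(z^{in}+f)$ is holomorphic in the strip.

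Apply Proposition~\ref{prop:V}(a) with $m=3$ on each horizontal line, and then Cauchy's estimate in $s$. For $\rho'<\rho$, the map $f\mapsto V_\alpha(z^{in}+f)$ and its derivative are bounded by $C/(\rho-\rho')$ from the ball of $X_\rho$ to $X_{\rho'}$. These are the hypotheses of the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. It gives solutions in the ball of $X_{\rho_0/2}$, for a time that depends only on these bounds and hence not on $\alpha$.

The difference $w=z^\alpha-z$ satisfies
\[
w_t=J(t)w+(V_\alpha-V_0)(z),\qquad w(0)=0,\qquad J=\int_0^1DV_\alpha(z+\theta w)\,d\theta .
\]
The source is $O(\alpha)$ in $X_{\rho_0/4}$, by (c). Expand $w$ in its Neumann series, and estimate the $j$-th term in $X_{\rho_0/8}$ by $j$ equal reductions of the strip. That term is at most $C\alpha t\,(Cjt)^j/j!\le C\alpha t\,(eCt)^j$, and the remainder tends to zero in the same way. For small $t$ the sum is $O(\alpha t)$, which controls all Sobolev norms. Lemma~\ref{lem:vel} gives the bound on the velocities.
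\end{proof}

\section{The smooth vortex sheet case}\label{sec:smooth}

On a long time interval we give up the initial condition and use this freedom to cancel the growing modes. We therefore need a right inverse for the linearized operator
\[
\cL w=w_t-DV_\alpha(z)w,\qquad0<\alpha\le1,
\]
with no conditions at $t=0$ or $t=T$.

Until Theorem~\ref{thm:main}, $z\in C^1([0,T];C^\infty)$ is a real curve with values in $U'$. It may depend on $\alpha$, and it satisfies
\begin{equation}\label{eq:H}
\|z\|_{C^1_tC^p_s}\le C_0,\qquad\|\cF(z)\|_{C_tC^p_s}\le C_0\alpha,\qquad\text{where }\cF(z)=z_t-V_\alpha(z).
\end{equation}
Every estimate below uses finitely many derivatives of $z$. Thus an estimate in $H^m$ requires \eqref{eq:H} only for some $p=p(m)$, and its constant depends on $z$ only through $\cZ$ and $C_0$.

We recall the calculus that we need. Fix $L\ge1$ and put $n=(k^2+L^2)^{1/2}$. A \emph{weight} is a positive function $\varpi(k)$ with $\varpi(k+l)\le C\varpi(k)(1+|l|)^N$. It may depend on $\alpha$, but $C$ and $N$ may not. We write $P\in S(\varpi)$ if $|\partial_s^i\partial_k^jP|\le C_{ij}\varpi n^{-j}$ uniformly in $\alpha$ and $t$, and we put $\Op(P)f=\sum_kP(s,k)\hat f_ke^{iks}$. For $P\in S(\varpi)$ and $P'\in S(\varpi')$,
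\[
\Op(P)\Op(P')-\Op(PP')\in\Op S(\varpi\varpi'/n),\qquad\Op(P)^*-\Op(\bar P)\in\Op S(\varpi/n).
\]
An operator given by an amplitude $P(s,s',k)\in S(\varpi)$ equals $\Op(P(s,s,k))$ modulo $\Op S(\varpi/n)$. Operators in $\Op S(1)$ are bounded on every $H^m$. These facts hold uniformly in $L$, and each bound involves finitely many of the $C_{ij}$; see \cite[Sections 18.1, 18.5, 18.6]{Ho}.

Put $\tau=z_s$, $g=|\tau|$, $\mu=g/\alpha$ and $\ell=(n^2+\mu^2)^{1/2}$. Define
\begin{equation}\label{eq:ab}
a=\frac n2\Big(1-\frac n\ell\Big)=\frac{n\mu^2}{2\ell(\ell+n)},\qquad b=\frac{\mu+n-\ell}2=\frac{\mu n}{\mu+n+\ell},
\end{equation}
\[
\tilde a=a+\alpha,\qquad\lambda=g^{-2}(\tilde ab)^{1/2},\qquad\fe=g^{-2}(b/\tilde a)^{1/2}.
\]
These functions are built from $n$, $g$ and $\alpha$ by products, powers and sums of positive terms. Each is therefore a symbol whose weight is its own value at $g=1$, uniformly in $L$. We denote that weight by the same letter. The time derivative of each lies in the same class. Since $a\approx n(1+\alpha n)^{-2}$ and $b\approx n(1+\alpha n)^{-1}$, we have
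\begin{equation}\label{eq:sizes}
\lambda\le C\min(n,\alpha^{-1}),\qquad c\le\fe\le C\min\big((1+\alpha n)^{1/2},\alpha^{-1}\big),\qquad\fe\,(\alpha+a/n)\le C .
\end{equation}
The term $\alpha$ in $\tilde a$ is there to keep $\fe$ bounded in $k$.

Below, $x=z(s)-z(s')$, and a prime on $\tau$, $\gamma$, $f$ or $w$ means evaluation at $s'$. Set
\[
\cS f=\int\Psi^\alpha(x)f'\,ds',\qquad\cG f=\int G^\alpha(x)\,\tau\cdot\tau'f'\,ds',\qquad\Omega=\int G^\alpha(x)\gamma'\,ds'.
\]
The letter $\cK$ denotes any operator with kernel $\kappa(|x|/\alpha)h_1(s,s')+h_2(s,s')$, where $h_1,h_2$ are smooth uniformly in $\alpha$ and $h_1$ is supported near the diagonal. The kernels $\tau^\perp\cdot\nabla\Psi^\alpha(x)$ and $\tau'^\perp\cdot\nabla\Psi^\alpha(x)$ are of this type, because $\tau^\perp\cdot x/|x|^2$ and $\tau'^\perp\cdot x/|x|^2$ are smooth.

\begin{lemma}\label{lem:layer}
For fixed $L$,
\[
\cS+\Op(a/n^2)\in\Op S(a/n^3),\qquad\cG-\Op\Big(\frac{\mu^2}{2\ell}\Big)\in\Op S(1),\qquad\cK\in\Op S(1/n).
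\]
Moreover $\Omega-\mu\gamma/(2g^2)$ is smooth uniformly in $\alpha$.
\end{lemma}

\begin{proof}
Away from the diagonal all the kernels are smooth uniformly in $\alpha$. Such kernels give operators in each of the stated remainder classes.

Near the diagonal put $r=s-s'$. Then $|x|/\alpha=\mu_*|r|$, where $\alpha\mu_*(s,s')$ is smooth, positive, and equal to $g$ on the diagonal. Let $\ell_*=(k^2+\mu_*^2)^{1/2}$. At fixed $\mu_*$, the Fourier transforms in $r$ of
\[
\frac1{2\pi}\log|r|,\qquad\frac1{2\pi}K_0(\mu_*|r|),\qquad\mu_*|r|K_1(\mu_*|r|)
\]
are $-1/(2|k|)$ for $k\ne0$, $1/(2\ell_*)$ and $\pi\mu_*^2/\ell_*^3$. The last lies in $S(1/n)$, which proves the claim for $\cK$.

Modulo a uniformly smooth kernel, the amplitude of $\cS$ for $|k|\ge1$ is
\[
-\frac1{2|k|}+\frac1{2\ell_*}=-\frac{\mu_*^2}{2|k|\ell_*(\ell_*+|k|)}\in S(a/n^2).
\]
Restricting to the diagonal, and replacing $|k|$ by $n$, each cost an element of $S(a/n^3)$.

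The amplitude of $\cG$ is $\alpha^{-2}\tau\cdot\tau'/(2\ell_*)$, and its $k$-derivative lies in $S(1)$. Its difference from its value on the diagonal is $s-s'$ times an amplitude with the same property. Integration by parts in $k$ shows that this difference contributes an element of $\Op S(1)$. Replacing $|k|$ by $n$ also costs an element of $S(1)$.

The same argument gives $\Omega=g^{-2}\Op(\mu^2/2\ell)\gamma+\Op S(1)\gamma$. Since $\mu^2/(2\ell)-\mu/2\in S(n)$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem:lin}
Write $w=B\tau+g^{-2}A\tau^\perp$. Then
\begin{align*}
\tau^\perp\cdot\cL w&=A_t+\Op(\gamma\tilde a)B+R_{11}A+R_{12}B,\\
g^{-2}\tau\cdot\cL w&=B_t+\Op(\gamma g^{-4}b)A+R_{21}A+R_{22}B,
\end{align*}
where $R_{11},R_{21},R_{22}\in\Op S(1)$ and $R_{12}\in\Op S(\alpha+a/n)$.
\end{lemma}

\begin{proof}
Let $u=K^\alpha*q$ be the field induced by the curve $z$. It is $C^1$, because $\nabla K^\alpha$ has only a logarithmic singularity. Let $H$ be its gradient at $z(s)$, so that $Hw=(w\cdot\nabla)u$. Then
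\[
DV_\alpha(z)w=Hw+\nabla^\perp\psi(z(s)),\qquad\psi(y)=-\int w'\cdot\nabla\Psi^\alpha(y-z(s'))\,\gamma'\,ds' .
\]

The matrix $H$ is determined by $H\tau=\partial_sV_\alpha$, $\diver u=0$ and $\curl u=\Omega$:
\[
\tau^\perp\cdot H\tau^\perp=-\tau\cdot\partial_sV_\alpha,\qquad\tau\cdot H\tau^\perp=\tau^\perp\cdot\partial_sV_\alpha-g^2\Omega .
\]
By Proposition~\ref{prop:V}(a), $\partial_sV_\alpha$ is smooth uniformly in $\alpha$. Also $\tau_t-H\tau=\partial_s\cF(z)$. Hence, with uniformly smooth coefficients $c_i$,
\begin{align*}
\tau^\perp\cdot(w_t-Hw)&=A_t+c_1A+(\tau^\perp\cdot\partial_s\cF(z))B,\\
g^{-2}\tau\cdot(w_t-Hw)&=B_t+g^{-2}\Omega A+c_2A+c_3B .
\end{align*}
The coefficient of $B$ in the first line is $O(\alpha)$, by \eqref{eq:H}.

For the nonlocal term put $f=\gamma A/g^2$. Integrating the tangential part by parts gives
\[
\psi(y)=-\int\Psi^\alpha(y-z(s'))\,\partial_{s'}(\gamma B)\,ds'-\int\tau'^\perp\cdot\nabla\Psi^\alpha(y-z(s'))f'\,ds'.
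\]
Since $\tau^\perp\cdot\nabla^\perp\psi=\partial_s[\psi(z(s))]$, we obtain
\[
\tau^\perp\cdot\nabla^\perp\psi=-\partial_s\cS\partial_s(\gamma B)+\partial_s\cK f .
\]
For the other component we use $\tau\cdot\nabla^\perp\psi=-\tau^\perp\cdot\nabla\psi$, together with the identity familiar from hypersingular layer potentials,
\[
\nabla^2\Psi^\alpha(\tau^\perp,\tau'^\perp)=G^\alpha\,\tau\cdot\tau'-\nabla^2\Psi^\alpha(\tau,\tau')=G^\alpha\,\tau\cdot\tau'+\partial_s\partial_{s'}[\Psi^\alpha(x)] .
\]
This gives
\[
\tau\cdot\nabla^\perp\psi=\cK\partial_s(\gamma B)+\cG f-\partial_s\cS\partial_sf .
\]

By Lemma~\ref{lem:layer}, $\partial_s\cK$ and $\cK\partial_s$ lie in $\Op S(1)$, and $\partial_s\cS\partial_s=\Op(a)$ modulo $\Op S(a/n)$. This proves the first formula, since replacing $a$ by $\tilde a$ costs an element of $S(\alpha)$. In the second formula the unbounded terms add up to $g^{-2}(\Omega A-\cG f+\partial_s\cS\partial_sf)$. Modulo $\Op S(1)$ this equals $g^{-2}\Op(P)f$, where
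\[
P=\frac\mu2-\frac{\mu^2}{2\ell}+a=b\in S(n).
\]
Composing with the factor $\gamma/g^2$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:nf}
Let $m\ge1$. There are isomorphisms $\cT(t):H^m(\T;\R^2)\to L^2(\T;\R^2)$, and bounded symmetric operators $\cA(t)$ on $L^2(\T;\R^2)$, both $C^1$ in $t$, such that
\begin{gather}
\cT\cL=(\partial_t-\cA-R)\cT,\qquad\cA_t=M\cA+R_1,\label{eq:nf}\\
c\|w\|_m\le\|\cT w\|\le C\min\big(\alpha^{-1}\|w\|_m,\ \|\langle\alpha D\rangle^{1/2}w\|_m\big).\label{eq:T}
\end{gather}
The operators $R$, $R_1$, $M$ and $\alpha\cA$ are bounded on $L^2$, uniformly in $\alpha$ and $t$. Here $D=-i\partial_s$ and $\langle k\rangle=(1+k^2)^{1/2}$.
\end{proposition}

\begin{proof}
Let $E=\Op(\fe)$. Both $E\Op(1/\fe)$ and $\Op(1/\fe)E$ differ from the identity by elements of $\Op S(1/n)$, which have norm $O(1/L)$ on $H^m$. Fix $L$ so that these norms are at most $1/2$. Then $E$ is invertible, and $E^{-1}$ is $\Op(1/\fe)$ composed on the right with a uniformly bounded operator. Consequently
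\begin{equation}\label{eq:E}
\|PA\|_m\le C\|EA\|_m\qquad\text{for }P\in\Op S(\fe)\supset\Op S(1).
\end{equation}

Put
\[
\Lambda=\tfrac12\big(\Op(\gamma\lambda)+\Op(\gamma\lambda)^*\big),\qquad\cA=\diag(\Lambda,-\Lambda),\qquad\cT w=2^{-1/2}\langle D\rangle^m(EA-B,\ EA+B).
\]
The symbols are real and even in $k$, so these operators preserve real functions. The bounds \eqref{eq:T} and $\|\cA\|\le C/\alpha$ follow from \eqref{eq:sizes} and \eqref{eq:E}.

We have $\fe\tilde a=\lambda$ and $\lambda\fe=g^{-4}b$. Together with \eqref{eq:sizes}, this shows that
\[
E\Op(\gamma\tilde a)-\Lambda,\qquad\Op(\gamma g^{-4}b)-\Lambda E,\qquad ER_{12}
\]
all lie in $\Op S(1)$. Also $E_t$ and $ER_{11}$ lie in $\Op S(\fe)$. Apply $E$ to the first formula of Lemma~\ref{lem:lin}. The two right-hand sides become $(EA)_t+\Lambda B$ and $B_t+\Lambda EA$, up to terms bounded in $H^m$ by $C(\|EA\|_m+\|B\|_m)$. Take their difference and their sum. Since $[\langle D\rangle^m,\Lambda]\in\Op S(n^m)$, we obtain the first identity in \eqref{eq:nf}.

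The density $\gamma$ does not depend on time, so $\partial_t(\gamma\lambda)=(\lambda_t/\lambda)\gamma\lambda$ with $\lambda_t/\lambda\in S(1)$. The second identity therefore holds with $M=\Op(\lambda_t/\lambda)$ in each component.
\end{proof}

The last step of this proof is the reason why no sign condition is needed. The growth rate $\gamma\lambda$ may vanish or change sign along the curve, but it never changes sign in time.

\begin{lemma}\label{lem:inv}
Let $m\ge5$. There is a linear operator $\cR$ on $C([0,T];H^m)$ such that $\cL\cR f=f$ and
\[
\|\cR f\|_{C_tH^m}\le C\alpha^{-5/2}\|f\|_{C_tH^m},\qquad\|\cR f\|_{C^1_tH^{m-2}}\le C\|f\|_{C_tH^{m+1}}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\in H^1_0(0,T;L^2)$, $\phi(t)=e^{\beta t}$ and $y=e^\phi\varphi$. Since $\cA$ is symmetric, integration by parts gives
\[
\int_0^Te^{2\phi}\|\varphi_t+\cA\varphi\|^2=\int_0^T\Big(\|y_t\|^2+\|(\cA-\phi')y\|^2+\phi''\|y\|^2-\langle\cA_ty,y\rangle\Big).
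\]
By \eqref{eq:nf}, $\cA_t=M(\cA-\phi')+\phi'M+R_1$. Hence
\[
|\langle\cA_ty,y\rangle|\le\|(\cA-\phi')y\|^2+C(1+\phi')\|y\|^2 .
\]
For large $\beta$, independent of $\alpha$, the integral above is therefore at least $\frac12\beta^2\int_0^T\|y\|^2$. Increasing $\beta$ to absorb $R^*$, we obtain
\[
\|\varphi\|_{L^2_tL^2}\le C\|(\partial_t+\cA+R^*)\varphi\|_{L^2_tL^2}.
\]

Apply the Riesz representation theorem on the closure of the range of $\partial_t+\cA+R^*$. It gives $Y$, depending linearly on $f$, with
\[
(\partial_t-\cA-R)Y=\cT f,\qquad\|Y\|_{L^2_tL^2}\le C\|\cT f\|_{L^2_tL^2}.
\]
For fixed $\alpha$ the operator $\cA$ is bounded, so $Y\in H^1(0,T;L^2)$. Put $w=\cR f=\cT^{-1}Y$. Then $w_t=DV_\alpha(z)w+f$, and by \eqref{eq:T},
\[
\|w\|_{L^2_tH^m}\le C\min\big(\alpha^{-1}\|f\|_{C_tH^m},\ \|f\|_{C_tH^{m+1}}\big).
\]

By Proposition~\ref{prop:V}(b), $\|w_t\|_{L^2_tH^m}\le C\alpha^{-5/2}\|f\|_{C_tH^m}$, which gives the first estimate. By Proposition~\ref{prop:V}(a), the norm $\|f\|_{C_tH^{m+1}}$ controls $w_t$ in $L^2_tH^{m-1}$. It then controls $w$ in $C_tH^{m-1}$, and finally $w_t$ in $C_tH^{m-2}$.
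\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\gamma\in C^\infty(\T)$ have arbitrary sign. Let $z\in C^1([0,T];C^\infty)$ be a solution of the BR equation, consisting of admissible closed or periodic curves. For every $m\ge5$ there are $\alpha_0,C>0$ such that, for $0<\alpha\le\alpha_0$, the BR-$\alpha$ equation with the same density has a solution $z^\alpha\in C^1([0,T];H^m)$ with
\[
\sup_{0\le t\le T}\|z^\alpha(t)-z(t)\|_m\le C\alpha,\qquad
\sup_{0\le t\le T}\big(\|v^\alpha(t)-v(t)\|_{L^2}+\|u^\alpha(t)-v(t)\|_{L^2}\big)\le C\alpha^{1/2}.
\]
Both rates are optimal, in the sense of Lemmas~\ref{lem:vel} and~\ref{lem:opt}.
\end{theorem}

\begin{proof}
Take $\cZ=\{z(t):0\le t\le T\}$. By Proposition~\ref{prop:V}(c), $\cF(z)=(V_0-V_\alpha)(z)$ is $O(\alpha)$ in every $C_tH^p$. So $z$ satisfies \eqref{eq:H} for all $p$.

We first improve the approximation. Fix a large integer $p_0$, and put $p_j=p_0-4j$ and $z_0=z$. Suppose that
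\begin{equation}\label{eq:ind}
\|z_j-z\|_{C^1_tH^{p_j}}\le C\alpha,\qquad\|\cF(z_j)\|_{C_tH^{p_j}}\le C\alpha^{j+1}.
\end{equation}
Lemma~\ref{lem:inv}, applied at $z$ with index $p_j-1$, gives $w$ with
\[
w_t-DV_\alpha(z)w=-\cF(z_j),\qquad\|w\|_{C^1_tH^{p_j-3}}\le C\alpha^{j+1}.
\]
For $z_{j+1}=z_j+w$ we have
\[
\cF(z_{j+1})=-\int_0^1\big[DV_\alpha(z_j+\theta w)-DV_\alpha(z)\big]w\,d\theta .
\]
By Proposition~\ref{prop:V}(a), this is $O(\alpha^{j+2})$ in $C_tH^{p_j-4}$. Thus \eqref{eq:ind} holds for all $j\le6$.

Put $\tilde z=z+\Pi(z_6-z)$, where $\Pi$ is the projection on the frequencies $|k|\le\alpha^{-7}$. This curve is smooth in $s$, and it is within $C\alpha$ of $z$ in $C^1_tH^{p_6}$. It is also within $C\alpha^7$ of $z_6$ in $C^1_tH^{p_6-1}$, so
\[
\|\cF(\tilde z)\|_{C_tH^{p_6-2}}\le C\alpha^7 .
\]
If $p_0$ was chosen large enough, $\tilde z$ satisfies \eqref{eq:H} with $p=p(m)$, and $p_6-2\ge m$.

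Let $\cR$ be the operator of Lemma~\ref{lem:inv} at $\tilde z$, with index $m$. The curve $\tilde z+w$ solves \eqref{eq:BR} if
\[
w=\cR\big[-\cF(\tilde z)+V_\alpha(\tilde z+w)-V_\alpha(\tilde z)-DV_\alpha(\tilde z)w\big].
\]
We have $\|\cR\cF(\tilde z)\|_{C_tH^m}\le C_1\alpha^{9/2}$. On the ball of radius $2C_1\alpha^{9/2}$ in $C_tH^m$, Proposition~\ref{prop:V}(b) shows that the right-hand side has Lipschitz constant at most
\[
C\alpha^{-5/2}\,\alpha^{-3/2}\,\alpha^{9/2}=C\alpha^{1/2}.
\]
For small $\alpha$ it is therefore a contraction of that ball. Its fixed point gives $z^\alpha=\tilde z+w$. The estimate on the velocities follows from Lemma~\ref{lem:vel}.
\end{proof}

Conversely, by Proposition~\ref{prop:V}(a),(c), every admissible limit of BR-$\alpha$ solutions in $C([0,T];H^6)$ solves the BR equation. So the smooth limits of Euler-$\alpha$ sheets are exactly the smooth BR solutions.

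\section{The nearly flat case with fixed data}\label{sec:flat}

In this section $\gamma=1$, and the sheets are periodic and close to $z^\flat(s)=(s,0)$. The kernel is odd, so $V_\alpha(z)$ has mean zero. We may therefore assume that $z-z^\flat$ has mean zero at all times. The curve is then determined by $\zeta=z_s-(1,0)$.

Let $\omega\ge1$ be an even weight with $\omega(k+l)\le\omega(k)\omega(l)$. We use the norms $|\zeta|_\omega=\sum_k\omega(k)|\hat\zeta_k|$, and write $|\zeta|_1$ when $\omega=1$.

\begin{lemma}\label{lem:W}
For $0\le\alpha\le1$ and small $|\zeta|_1$, equation \eqref{eq:BR} takes the form
\begin{equation}\label{eq:zeta}
\zeta_t=-\begin{pmatrix}0&b(D)\\a(D)&0\end{pmatrix}\zeta+\partial_sN_\alpha(\zeta).
\end{equation}
Here $a,b\in[0,|k|/2]$ are given by \eqref{eq:ab} with $g=1$ and $n=|k|$, and $a=b=|k|/2$ if $\alpha=0$. The map $N_\alpha$ is a sum, over $j\ge2$, of $j$-linear Fourier multipliers with symbols bounded by $C^j$. In particular, for small $|\zeta|_\omega$ and $|\zeta'|_\omega$,
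\begin{align*}
|N_\alpha(\zeta)-N_\alpha(\zeta')|_\omega&\le C(|\zeta|_\omega+|\zeta'|_\omega)\,|\zeta-\zeta'|_\omega,\\
|\partial_s(N_\alpha(\zeta)-N_\alpha(\zeta'))|_\omega&\le C(|\zeta|_\omega+|\zeta'|_\omega)\,|\zeta_s-\zeta'_s|_\omega+C(|\zeta_s|_\omega+|\zeta'_s|_\omega)\,|\zeta-\zeta'|_\omega .
\end{align*}
\end{lemma}

\begin{proof}
Put $F(Q,y)=K(Q)\kappa(y|Q|)$, with $F=K$ when $\alpha=0$. Then
\[
V_\alpha(z)=\mathrm{p.v.}\int_\R F\Big((1,0)+\int_0^1\zeta(s-\theta r)\,d\theta,\ \frac{|r|}\alpha\Big)\frac{dr}r .
\]
Expand $F$ in its Taylor series in $Q$ at $(1,0)$. Since $\kappa'(y)=yK_0(y)$, Cauchy's estimates show that the coefficient $F_j(y)$ of degree $j$ has supremum and total variation at most $C^j$. The term of degree zero is odd in $r$ and drops out. The term of degree $j$ has the symbol
\[
-2i\int_{[0,1]^j}\int_0^\infty F_j(r/\alpha)\,\sin\big(r(\theta_1k_1+\dots+\theta_jk_j)\big)\,\frac{dr}r\,d\theta .
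\]
The sine integral is bounded, so integration by parts in $r$ bounds this symbol by $C^j$. The same bound holds for truncated integrals, which justifies the expansion.

The linear part was computed in Lemmas~\ref{lem:layer} and~\ref{lem:lin}. For the flat sheet that computation is exact with $n=|k|$ and with $a$ in place of $\tilde a$. The case $\alpha=0$ follows from Proposition~\ref{prop:V}(c).
\end{proof}

Fix an integer $m_0\ge8$ so large that bounds in $H^{m_0}$ imply \eqref{eq:H}, with $p=p(1)$, for nearly flat exact solutions. This is an absolute constant, because $z_t=V_\alpha(z)$ is controlled by Proposition~\ref{prop:V}(a). Let $\rho>0$ and $0<\sigma\le1$, and from now on put
\[
\omega(k)=(1+|k|)^{m_0}e^{\rho|k|^\sigma}.
\]
Let $\mathcal B_\delta$ be the set of real functions $h$ of mean zero with $|h|_\omega\le\delta$. The next lemma is the construction of Duchon and Robert \cite{DR}; see also \cite{CO89}.

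\begin{lemma}\label{lem:DR}
For small $\delta$ and $h\in\mathcal B_\delta$ there is a BR solution $z[h]$ on $[0,\infty)$ with $\sup_t|\zeta[h](t)|_\omega\le C\delta$. For every submultiplicative weight $1\le\tilde\omega\le\omega$,
\begin{equation}\label{eq:lip}
\sup_{t\ge0}\big|\zeta[h'](t)-\zeta[h](t)-e^{-t|D|/2}(h'-h)\,(1,1)\big|_{\tilde\omega}\le C\delta\,|h'-h|_{\tilde\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta=\zeta^-(1,1)+\zeta^+(1,-1)$, and decompose $N_0$ in the same way. Solve
\[
\zeta^-(t)=e^{-t|D|/2}h+\int_0^te^{-(t-t')|D|/2}\partial_sN_0^-\,dt',\qquad
\zeta^+(t)=-\int_t^\infty e^{-(t'-t)|D|/2}\partial_sN_0^+\,dt'
\]
in the norm $\sum_k\omega(k)\sup_t|\hat\zeta_k(t)|$. The time integrals compensate the derivative, and the multilinear bounds of Lemma~\ref{lem:W} hold in this norm. So the map is a contraction on a ball of radius $C\delta$. Estimating the difference of two fixed points with the weight $\tilde\omega$ gives \eqref{eq:lip}.
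\end{proof}

The following lemma says that once the difference of two BR-$\alpha$ solutions grows at a high rate, it keeps growing at almost that rate. We denote by $\cT^\flat$, $\cA^\flat$, $\lambda^\flat$, $\fe^\flat$ the objects of Section~\ref{sec:smooth} for the flat sheet.

\begin{lemma}\label{lem:conv}
Let $y$ and $y'$ be BR-$\alpha$ solutions that stay within $C\delta$ of $z^\flat$ in $H^{m_0}$, with $\delta$ small and $y$ smooth. Let $\cT,\cA$ be given by Proposition~\ref{prop:nf} at $y$, with $m=1$, and put $Y=\cT(y'-y)$. Then
\begin{equation}\label{eq:Y}
\|Y\|\le C,\quad\|Y_t-\cA Y\|\le C\|Y\|,\quad\|\cA-\cA^\flat\|\le\frac{C\delta}\alpha,\quad\|(\cT-\cT^\flat)w\|\le C\delta\|\langle\alpha D\rangle^{1/2}w\|_1 .
\end{equation}
Unless $Y\equiv0$, the quotient $\cN=\langle\cA Y,Y\rangle/\|Y\|^2$ satisfies
\begin{equation}\label{eq:N}
\big|(\log\|Y\|)'-\cN\big|\le C,\qquad\cN'\ge-C\delta|\cN|-C .
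\end{equation}
\end{lemma}

\begin{proof}
Put $d=y'-y$. Then $\cL d=V_\alpha(y+d)-V_\alpha(y)-DV_\alpha(y)d$. By \eqref{eq:T}, Proposition~\ref{prop:V}(a) and interpolation,
\[
\|\cT\cL d\|\le C\|\cL d\|_3\le C\|d\|_4^2\le C\|d\|\,\|d\|_8\le C\|Y\| .
\]
With \eqref{eq:nf} and \eqref{eq:T}, this gives the first two bounds in \eqref{eq:Y}. The other two hold because the symbols depend smoothly on $\tau$. Since $V_\alpha(z^\flat)=0$, we have $y_t=O(\delta)$ in $H^{m_0-1}$, and hence $\|M\|\le C\delta$.

If $Y\not\equiv0$, then $Y$ never vanishes, because $\|Y_t\|\le C\alpha^{-1}\|Y\|$. The first inequality in \eqref{eq:N} is immediate. For the second, put $Z=(\cA-\cN)Y$. Then
\[
\cN'\|Y\|^2=\langle MZ+\cN MY+R_1Y,Y\rangle+2\|Z\|^2+2\langle Z,Y_t-\cA Y\rangle .
\]
The terms that are linear in $Z$ are bounded by $\|Z\|^2+C\|Y\|^2$, and the claim follows.
\end{proof}

Let $z^\alpha[h]$ be the BR-$\alpha$ solution with the same initial curve as $z[h]$.

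\begin{theorem}\label{thm:flat}
Put $T_c=2\rho$ if $\sigma=1$, and $T_c=0$ if $\sigma<1$. For every $\eta>0$ there is $\delta>0$ such that the following holds.
\begin{itemize}
\item[(i)] If $\sigma=1$ and $h\in\mathcal B_\delta$, then for every $m$,
\[
\sup_{0\le t\le T_c-\eta}\|z^\alpha[h](t)-z[h](t)\|_m\le C_m\alpha .
\]
\item[(ii)] For every $h$ in a residual subset of $\mathcal B_\delta$, there are $\alpha_j\to0$ and $t_j\le T_c+\eta$ such that
\[
\|z^{\alpha_j}[h](t_j)-z[h](t_j)\|_{m_0}=\delta,\qquad\|z^{\alpha_j}[h](t_j)\|_{m_0+1}\to\infty .
\]
\end{itemize}
\end{theorem}

When $\sigma=1$, the solution $z[h]$ is global, and it stays analytic and nearly flat in the strip $|\operatorname{Im}s|<\rho$ for all time. The breakdown in (ii) is thus caused by the regularization alone. By Theorem~\ref{thm:main}, it disappears after an $O(\alpha)$ change of the initial curve.

\begin{proof}
(i) We use a shrinking strip, as in \cite{CO86}. Let $\rho(t)=\rho-(\frac12+C_1\delta)t$, and take norms with the weight $e^{\rho(t)|k|}$. The matrix in \eqref{eq:zeta} has norm at most $|k|/2$, so Lemma~\ref{lem:W} gives
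\[
\frac d{dt}|\zeta^\alpha|\le\big(C|\zeta^\alpha|-C_1\delta\big)\,|\zeta^\alpha_s| .
\]
If $C_1$ is a large constant, $|\zeta^\alpha|$ does not increase while $\rho(t)>0$. This holds for the Galerkin truncations of \eqref{eq:zeta}, and hence for the solution. Choose $\delta$ so that $\rho(T_c-\eta)\ge\eta/4$.

Now use the weight $e^{(\rho(t)-\eta/8)|k|}$. In this norm $\zeta^\alpha_s$ and $\zeta_s$ are bounded, where $\zeta=\zeta[h]$. Also $\partial_s(V_\alpha-V_0)(z[h])=O(\alpha)$, by Proposition~\ref{prop:V}(c) on the lines $\operatorname{Im}s=\pm\rho$. So $w=\zeta^\alpha-\zeta$ satisfies
\[
\frac d{dt}|w|\le(C-C_1)\delta\,|w_s|+C_\eta|w|+C\alpha,\qquad w(0)=0,
\]
where the first $C$ does not depend on $C_1$. Taking $C_1\ge C$ and applying Gr\"onwall's lemma proves (i).

(ii) Put $T=T_c+\eta$. Let $\mathcal C_i$ be the set of $h\in\mathcal B_\delta$ such that, for all $\alpha\le1/i$, the solution $z^\alpha[h]$ exists on $[0,T]$ and stays within $\delta$ of $z[h]$ in $H^{m_0}$. This set is closed, by \eqref{eq:lip} and Proposition~\ref{prop:V}(b). We claim that it has empty interior if $\delta$ is small enough in terms of $\rho$ and $\eta$.

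Suppose not. Then there are $h\in\mathcal C_i$ and $\varepsilon_0>0$ such that, for every integer $k\ge1$,
\[
h'=h+\varepsilon\cos ks\in\mathcal C_i,\qquad\varepsilon=\varepsilon_0/\omega(k).
\]
Take $\alpha=\theta/k$, with $\theta\in(0,1)$ fixed and $k$ large. Apply Lemma~\ref{lem:conv} to $y=z^\alpha[h]$ and $y'=z^\alpha[h']$. By \eqref{eq:lip} with $\tilde\omega(l)=1+\alpha|l|$, and by \eqref{eq:Y},
\[
\|Y(0)-Y^\flat\|\le C\delta\varepsilon,\qquad Y^\flat=\frac{\varepsilon\langle k\rangle}{\sqrt2\,k}\big(\fe^\flat(k)-1,\ \fe^\flat(k)+1\big)\sin ks .
\]

As $k\to\infty$, formula \eqref{eq:ab} gives $\lambda^\flat(k)/k\to\lambda_\theta$, where $\lambda_\theta>0$ and $\lambda_\theta\to\frac12$ as $\theta\to0$. It also gives
\[
\fe^\flat(k)^2\to\frac{2\langle\theta\rangle(\langle\theta\rangle+\theta)}{1+\theta+\langle\theta\rangle}>1 .
\]
So the first component of $Y^\flat$ has size at least $c_\theta\varepsilon$. In other words, a wave that is purely stable for BR has an unstable component for BR-$\alpha$.

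Let $t_0=\Theta/k$. Since $t_0/\alpha=\Theta/\theta$, \eqref{eq:Y} and Gr\"onwall's lemma give
\[
\|Y(t_0)-e^{t_0\cA^\flat}Y^\flat\|\le C_{\theta,\Theta}\,(\delta+1/k)\,\varepsilon .
\]
The operator $e^{t_0\cA^\flat}$ multiplies the two components of $Y^\flat$ by $e^{\pm t_0\lambda^\flat(k)}$, and $t_0\lambda^\flat(k)\to\Theta\lambda_\theta$.

Fix $\eta_1\in(0,1)$ with $(1-\eta_1)^2T>T_c$. Choose first $\theta$ small, then $\Theta$ large, and then $\delta$ small. These choices depend only on $\eta_1$ and $T$. Using $\|\cA^\flat\|\le Ck/\theta$ and $\|\cA-\cA^\flat\|\le C\delta k/\theta$, we obtain for all large $k$
\[
\|Y(t_0)\|\ge c\varepsilon,\qquad\cN(t_0)\ge(1-\eta_1)k/2 .
\]
We also require $e^{-C\delta T}\ge1-\eta_1$. Then \eqref{eq:N} gives $\cN\ge(1-\eta_1)^2k/2-CT$ on $[t_0,T]$, and hence
\[
\log\|Y(T)\|\ge\tfrac12(1-\eta_1)^2Tk-\rho k^\sigma-O(\log k).
\]
The right-hand side tends to infinity with $k$. This contradicts $\|Y\|\le C$ and proves the claim.

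By Baire's theorem, the set of $h$ that lie in no $\mathcal C_i$ is residual. For such $h$ there are $\alpha_j\to0$, and first times $t_j\le T$, at which the $H^{m_0}$ distance equals $\delta$.

It remains to show that the $H^{m_0+1}$ norms diverge. Apply Lemma~\ref{lem:conv} on $[0,t_j]$, with $y=z^{\alpha_j}[h]$ and with $y'$ the solution that Theorem~\ref{thm:main} associates with $z[h]$ for $m=m_0$. Then $\|Y(0)\|\le C\alpha_j$.

Fix $\eta_2>0$, and suppose that $\|Y(t_j-\eta_2)\|\ge c$ along a subsequence. By \eqref{eq:N}, $\cN\ge c'\log(1/\alpha_j)$ at some earlier time. Again by \eqref{eq:N}, such a bound, with a smaller constant, persists until $t_j$. Then $\|Y(t_j)\|\to\infty$, which is impossible.

The function $y'-y$ is uniformly Lipschitz in time with values in $H^1$, and it is $O(\alpha_j)$ at $t=0$. Since $\eta_2$ is arbitrary, we conclude that $\|z^{\alpha_j}[h](t_j)-z[h](t_j)\|_1\to0$. The $H^{m_0}$ norm of this difference equals $\delta$, so by interpolation its $H^{m_0+1}$ norm tends to infinity.
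\end{proof}

\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{subsection}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Estimates for the Birkhoff--Rott-$\alpha$ operator}

We prove Proposition~\ref{prop:V}. Write $s'=s-r$. Let $\chi(r)$ be an even cutoff, equal to $1$ near $0$ and supported in $|r|<r_0$.

Consider first the part of the integral that carries $1-\chi$, together with the images of the kernel in the periodic case. There the argument of the kernel stays away from the singularities. If $\delta_*$ is small, the kernel is holomorphic and bounded uniformly in $\alpha$ on a neighborhood of the range of this argument. It differs there from the kernel for $\alpha=0$ by $O(e^{-c/\alpha})$. By the Moser composition inequality, this part satisfies (a) and (b) with no loss, and contributes $O(e^{-c/\alpha})$ to (c).

For the remaining part put
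\[
Q(s,r)=\frac{z(s)-z(s-r)}r=\int_0^1z_s(s-\theta r)\,d\theta,\qquad F(Q,y)=K(Q)\kappa(y|Q|),\qquad F(Q,\infty)=K(Q).
\]
If $r_0$ and $\delta_*$ are small, $Q$ stays in a compact subset of the cone in which the Euclidean length of $\operatorname{Im}Q$ is less than half that of $\operatorname{Re}Q$. In this cone $(Q\cdot Q)^{1/2}$ has argument in $(-\pi/4,\pi/4)$. The asymptotics of $K_1$ (see \cite{Wa}) and Cauchy's estimates give, on the compact subset,
\begin{equation}\label{eq:F}
|\partial_Q^jF(Q,y)|\le C_j\min(1,y^{3/2}),\qquad|\partial_Q^j(F(Q,y)-K(Q))|\le C_je^{-cy}.
\end{equation}
The part to be estimated is
\begin{equation}\label{eq:near}
\int_0^\infty\big[\Phi(s,r)-\Phi(s,-r)\big]\chi(r)\,\frac{dr}r,\qquad\Phi(s,r)=F\big(Q(s,r),|r|/\alpha\big)\,\gamma(s-r).
\end{equation}
Its truncations to $r>\varepsilon$ are holomorphic in $z$. They converge pointwise, and the bounds below are uniform in $\varepsilon$. Holomorphy therefore follows from those bounds.

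\emph{Proof of (a).} Differentiate \eqref{eq:near} at most $m$ times in $s$. In all terms but one, each factor $Q$ carries at most $m-1$ derivatives. Since $m\ge3$, at most one factor carries exactly $m-1$. We have
\[
\|Q(\cdot,r)-Q(\cdot,-r)\|_{m-1}\le|r|\,\|z\|_{m+1}.
\]
So the odd part in $r$ of each such term is $O(r)$ in $L^2$, and is integrable against $dr/r$.

The exceptional term is $\partial_QF(Q,|r|/\alpha)\,\gamma(s-r)\,\partial_s^mQ$. Replacing its coefficient by $\partial_QF(z_s(s),|r|/\alpha)\gamma(s)$ makes an error that is $O(r)$ in $L^2$. What remains is $\Op(P)\partial_s^{m+1}z$, with
\[
P(s,k)=\gamma(s)\int_0^\infty\partial_QF\big(z_s(s),r/\alpha\big)\,\frac{2(1-\cos kr)}{ikr}\,\chi(r)\,\frac{dr}r .
\]
This integral converges absolutely, uniformly in $k$ and $\alpha$, and so do its first two $s$-derivatives. Expanding $P$ in a Fourier series in $s$ writes $\Op(P)$ as a sum over $l$ of $e^{ils}$ times Fourier multipliers of norm $O(\langle l\rangle^{-2})$. Hence $\Op(P)$ is bounded on $L^2$, uniformly in $\alpha$.

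\emph{Proof of (b).} We have $\|Q(\cdot,r)\|_m\le C(1+\|z\|_m)/|r|$. By \eqref{eq:F} and the Moser inequality,
\[
\|\Phi(\cdot,r)\|_m\le C\alpha^{-3/2}|r|^{1/2}(1+\|z\|_m).
\]
This is integrable against $dr/r$.

\emph{Proof of (c).} The difference $V_\alpha-V_0$ is obtained by replacing $F$ with $\tilde F=F-K$ in \eqref{eq:near}. In $H^m$ we have $Q(s,r)=z_s-\frac r2z_{ss}+O(r^2)$. Expanding at fixed $y=r/\alpha$ and using \eqref{eq:F}, we find
\[
\frac{\Phi(s,r)-\Phi(s,-r)}r=-\gamma\,\partial_s\big[\tilde F(z_s,y)\big]-2\gamma_s\tilde F(z_s,y)+O(re^{-cy}).
\]
The error integrates to $O(\alpha^2)$, and removing $\chi$ from the main terms costs $O(e^{-c/\alpha})$. Finally, $\int_0^\infty yK_1(y)\,dy=\pi/2$ gives
\[
\int_0^\infty\tilde F(Q,r/\alpha)\,dr=-\frac\alpha4\,\frac{Q^\perp}{|Q|^3}.
\]
This yields the stated formula for $V^{(1)}$. \qed

\end{document}
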